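\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
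\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Homogenization error with general random diffusion]{Limiting distribution of elliptic homogenization error with general random diffusion and potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider divergence form elliptic equations in which both the conductivity and the potential are stationary random fields. They are merely measurable, have arbitrary contrast, and may depend on each other. Our only quantitative assumption is a moment inequality which says that spatial averages of local functions of the medium decay with some exponent $\beta\in(0,d/2]$. In every dimension $d\ge2$ we prove that the random part of the homogenization error is $O(\eps^\beta)$ and is asymptotically a spatial average of local functions of the medium. The solution therefore inherits the scaling limit of the medium, whether this limit is Gaussian or not. For short range correlations we deduce a central limit theorem under maximal correlation mixing with no rate. For a composite whose two phases are the spins of the critical planar Ising model, we show that the error has exact order $\eps^{1/8}$ and that its limit is driven by the non-Gaussian magnetization field. The proof is based on an exact quadratic flow equation for the scattering operator.
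\end{abstract}

\maketitle

\section{Introduction}

This article is about the law of the homogenization error for the Dirichlet problem
\begin{equation}\label{e.rpde}
-\nabla\cdot\Big(a\big(\tfrac x\eps,\omega\big)\nabla u^\eps\Big)+q\big(\tfrac x\eps,\omega\big)u^\eps=f\quad\text{in }D,\qquad u^\eps=0\quad\text{on }\partial D,
\end{equation}
where $D\subset\R^d$ is bounded and the pair $(a,q)$ is stationary and ergodic. As $\eps\to0$, the solution converges weakly in $H^1(D)$ to that of
\begin{equation}\label{e.hpde}
\cL u:=-\nabla\cdot\ol a\nabla u+\ol q\,u=f\quad\text{in }D,\qquad u=0\quad\text{on }\partial D.
\end{equation}
Here $\ol a$ is the effective conductivity and $\ol q$ is the mean of $q$; see \cite{JKO}. We ask how large the fluctuation $u^\eps-\E u^\eps$ is, and how its limiting law is determined by the statistics of the medium.

We find that the answer requires no structure of the medium beyond the behavior of ordinary sums. Suppose that averaging $N^d$ local functions of the medium, at any scale, reduces their fluctuations by a factor $N^{-\beta}$. Then $u^\eps-\E u^\eps$ is $O(\eps^\beta)$ in the weak topology. Moreover, $\eps^{-\beta}(u^\eps-\E u^\eps)$ can be approximated, in all moments and to any accuracy, by a weighted sum of translates of one bounded local function (Theorems \ref{t.size} and \ref{t.transfer}). We call this the \emph{transfer principle}. It turns the limit problem for \eqref{e.rpde} into a limit problem for sums, with no differential equation in it.

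We work out two cases. If the maximal correlation coefficient of the medium tends to zero, however slowly, then $\beta=d/2$ and the limit is Gaussian (Theorem \ref{t.short}). If $d=2$ and $(a,q)$ takes two values according to a critical Ising configuration, then
\[
\frac{u^\eps-u}{\eps^{1/8}}\xrightarrow{\rm distribution}\cU,\qquad \cL\,\cU=c_a\nabla\cdot(\Phi\nabla u)-c_q\,\Phi u,
\]
where $\Phi$ is the Ising magnetization field. The constant $c_a$ is nonzero whenever the two conductivities differ (Theorem \ref{t.ising}).

For a random potential and deterministic diffusion, limit theorems were obtained in \cite{FOP,Bal} for short range correlations and in \cite{BGGJ} for functions of long range Gaussian fields. Our starting point is the paper of Jing \cite{Jing}, which allows periodic diffusion in dimensions $d\le5$. It assumes a rate for the maximal correlation coefficient, and it restricts the long range case to Gaussian models for lack of a general tool. Random diffusion in one dimension, where the equation can be integrated, was treated in \cite{BP,BGMP,GB}.

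For random diffusion in higher dimensions, Gaussian limits are due to Gu and Mourrat \cite{GM} and Duerinckx, Gloria and Otto \cite{DGO} for independent conductances. Finite range of dependence was treated by Armstrong, Kuusi and Mourrat \cite{AKM} and by Gloria and Otto \cite{GO}. Duerinckx, Fischer and Gloria \cite{DFG} treated smooth functions of correlated Gaussian fields. These limit theorems use independence or a differential calculus on the probability space. For more general media, error \emph{estimates} are known under a polynomial mixing rate \cite{AM}, and under the ``concentration for sums'' condition of Armstrong and Kuusi \cite{AK}. Our assumption is a moment inequality in the spirit of that condition. We know of no earlier limit theorem at this level of generality, and of none for a critical spin system.

Our approach is the following. We cut off the homogenized Green's function at a length $r$ and consider the corresponding scattering operator $T_r$. It is bounded at any contrast, it is local at scale $r$, and its derivative in $r$ is exactly quadratic in its own averages at scale $r$. Those averages are small, so the contribution of scale $r$ to the macroscopic fluctuation is at most $\eps^\beta(\eps/r)^{\kappa/2}$ for some $\kappa>0$. Only microscopic scales survive, and this is the transfer principle. Flow equations of this kind go back to Polchinski \cite{Pol} and were applied to singular stochastic PDEs by Duch \cite{Duch}. That the error made in changing scales is quadratic is a central idea of \cite{AKM}. A continuous localization by a semigroup is used in \cite{GO}. At the end of the flow, $T_r$ produces the homogenization commutator of \cite{DGO}. We use no result of the quantitative theory, and in particular no large scale regularity.

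The paper is organized as follows. Section \ref{s.results} contains the assumptions and the general results. The flow is constructed in section \ref{s.flow}. We estimate the error in section \ref{s.size} and find its limiting law in section \ref{s.law}. The Ising composite is treated in section \ref{s.long}. Section \ref{s.disc} contains comments, and the appendix collects the heat kernel bounds.

\section{Assumptions, Preliminaries and Main Results}\label{s.results}

\subsection{Assumptions on the coefficients}
Throughout, $d\ge2$ and $D$ is a bounded $C^{1,1}$ domain. We write $\square=[0,1)^d$ and $\Lambda_n=[-n,n]^d\cap\Z^d$. For a random variable $F$ on $(\Omega,\cF,\bP)$, we denote its $L^p(\Omega)$ norm by $\|F\|_p$ and set $F^\circ=F-\E F$.

\begin{enumerate}
\item[(A)] (Ellipticity) The matrix field $a$, not necessarily symmetric, and the scalar field $q$ are measurable. For some $M\ge1$ and all $\xi\in\R^d$,
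\[
\xi\cdot a\xi\ge M^{-1}|\xi|^2,\qquad |a\xi|\le M|\xi|,\qquad 0\le q\le M.
\]
\item[(P)] (Stationarity and ergodicity) There is an ergodic measure preserving action $(\tau_y)_{y\in\Z^d}$ on $\Omega$ with $(a,q)(x+y,\omega)=(a,q)(x,\tau_y\omega)$.
\end{enumerate}
Periodic coefficients are thus allowed. Fix a $\sigma$-algebra $\cF_0$ for which $(a,q)|_\square$ is measurable. For $U\subset\Z^d$, let $\cF(U)$ be generated by $\tau_y^{-1}\cF_0$, $y\in U$. A \emph{local observable} is a bounded random variable that is $\cF(\Lambda_n)$-measurable for some $n$. Our main assumption involves an exponent $\beta\in(0,d/2]$.

\begin{enumerate}
\item[(H)] (Decay of averages) For each $p\in[2,\infty)$ there is $C_p$ such that
\[
\Big\|\sum_{z}F_z\Big\|_p\le C_p\,N^{\frac d2-\beta}\Big(\sum_z\|F_z\|_p^2\Big)^{1/2}
\]
whenever $n,N\ge1$ and, for each $z\in\{0,\dots,N-1\}^d$, the variable $F_z$ is bounded, centered and $\cF(4nz+\Lambda_n)$-measurable.
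\end{enumerate}
For independent cells, (H) with $\beta=d/2$ is the Marcinkiewicz--Zygmund inequality. Smaller values of $\beta$ allow long range correlations.

For a local observable $F$ and a bounded function $\psi$ on $D$, set
\begin{equation}\label{e.S}
S_\eps(F,\psi)=\eps^{d-\beta}\sum_{y\in\Z^d,\ \eps y\in D}\psi(\eps y)\,F^\circ\circ\tau_y .
\end{equation}
If $F$ and $\psi$ are matrix valued, we also sum over the entries. Splitting the sum into residue classes and using (H), we get
\begin{equation}\label{e.Sbound}
\|S_\eps(F,\psi)\|_p\le C_{p,F}\Big(\eps^d\sum_{\eps y\in D}|\psi(\eps y)|^2\Big)^{1/2}.
\end{equation}

\medskip
\noindent{\bf Notations.} Since $\ol a$ is constant, $\cL$ with Dirichlet conditions is self-adjoint. Its inverse is $\cG$ and its eigenpairs are $(\lambda_k,\phi_k)$. For $\gamma\in\R$, the Hilbert space $\cH^\gamma$ has norm $(\sum_k\lambda_k^\gamma(v,\phi_k)^2)^{1/2}$. Thus $\cH^0=L^2(D)$, $\cH^{-1}=H^{-1}(D)$, and $\cH^\gamma$ embeds compactly in $\cH^{\gamma'}$ for $\gamma'<\gamma$. We set $\cD v=(\nabla v,v)$, with formal adjoint $\cD^*$, and write $\la g,h\ra=\int g\cdot h$ for $\R^{d+1}$-valued functions. The exponent $p$ always lies in $[2,\infty)$. Constants $c,C>0$ may depend on $D$, on the law of the medium and on exponents such as $p$. They never depend on $\eps$ or on the other length scales.

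\subsection{Main results}
The first theorem gives the size of the fluctuation.

\begin{theorem}\label{t.size}
Assume {\upshape(A)(P)(H)}. Let $\|f\|_{L^\infty}\le1$, $\|\varphi\|_{L^\infty}\le1$, $\gamma<1-\beta$ and $\eps\le1/2$. Then
\begin{equation}\label{e.size}
\|(u^\eps-\E u^\eps,\varphi)\|_p+\big\|\,\|u^\eps-\E u^\eps\|_{\cH^\gamma}\big\|_p\le C\eps^\beta,
\end{equation}
and
\begin{equation}\label{e.sizeL2}
\big\|\,\|u^\eps-\E u^\eps\|_{L^2}\big\|_p\le
\begin{cases}C\eps^{\beta\wedge1},&\beta\ne1,\\ C\eps|\log\eps|^{1/2},&\beta=1.\end{cases}
\end{equation}
If $\beta\le1/5$, then also $\|\E u^\eps-u\|_{\cH^\gamma}=o(\eps^\beta)$.
\end{theorem}

The next theorem is the main result of the paper.

\begin{theorem}[Transfer principle]\label{t.transfer}
Assume {\upshape(A)(P)(H)} and set $\kappa=(\beta\wedge\frac12)/14$. There are local observables $F_n$, $n\ge1$, with values in the $(d+1)\times(d+1)$ matrices and depending only on the medium, such that the following holds for all $f\in L^\infty(D)$.
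\begin{itemize}
\item[\upshape(i)] For every $\varphi\in L^\infty(D)$,
\[
\limsup_{\eps\to0}\Big\|\frac{(u^\eps-\E u^\eps,\varphi)}{\eps^\beta}+S_\eps\big(F_n,\,\cD\cG\varphi\otimes\cD u\big)\Big\|_p\le Cn^{-\kappa/2}\|f\|_{L^\infty}\|\varphi\|_{L^\infty}.
\]
\item[\upshape(ii)] Suppose that every finite sum $\sum_iS_\eps(G_i,\psi_i)$, with local observables $G_i$ and $\psi_i\in C(\ol D)$, converges in law as $\eps\to0$. Then $\eps^{-\beta}(u^\eps-\E u^\eps)$ converges in law in $\cH^\gamma$ for every $\gamma<1-\beta$. Its limit $\cU$ is characterized by
\[
\E\, e^{i(\cU,\varphi)}=\lim_{n\to\infty}\lim_{\eps\to0}\E\,e^{-iS_\eps(F_n,\cD\cG\varphi\otimes\cD u)},\qquad\varphi\in\operatorname{span}\{\phi_k\}.
\]
\end{itemize}
\end{theorem}

The observables $F_n$ are given explicitly in \eqref{e.Fn}. They are block diagonal. The $d\times d$ block is built from $a$ alone, and the last entry is $\int_\square q-\ol q$.

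We turn to short range correlations. Let $\varrho(r)$ be the supremum of the correlation coefficients between square integrable variables measurable for $\cF(U)$ and $\cF(U')$, over all finite sets $U,U'$ at distance at least $r$. This is the lattice version of the coefficient used in \cite{Jing}, where $\int_0^\infty\varrho^{1/2}r^{d-1}dr<\infty$ is assumed.

\begin{theorem}\label{t.short}
Assume {\upshape(A)(P)} and that $\varrho(r)\to0$ as $r\to\infty$. Then {\upshape(H)} holds with $\beta=d/2$. There is a Gaussian white noise $(W^a,W^q)$ with values in $\R^{d\times d}\times\R$, whose covariance depends only on the medium, with the following property. For $f\in L^\infty(D)$ and $\gamma<1-d/2$, the field $\eps^{-d/2}(u^\eps-\E u^\eps)$ converges in law in $\cH^\gamma$ to $\cU$, where
\[
(\cU,\varphi)=-\sum_{i,j}\int_D\partial_i\cG\varphi\,\partial_ju\,dW^a_{ij}-\int_Du\,\cG\varphi\,dW^q .
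\]
The intensity of $W^q$ is $\lim_NN^{-d}\Var\int_{N\square}q$. If $a$ is deterministic, then $W^a=0$.
\end{theorem}

For periodic $a$ this is the limit found in \cite{Jing}. The result for the Ising composite is stated in section \ref{s.long}.

\section{Homogenization and the Flow of Scattering Operators}\label{s.flow}

Only (A) and (P) are used in this section.

\subsection{The flow equation}
Set $A=\diag(a,q)$, $\ol A=\diag(\ol a,\ol q)$ and $V=A(\cdot/\eps)-\ol A$. Define
\[
t(r)=r^2\quad(0<r\le\tfrac12),\qquad t(r)=\tfrac14-\lambda_1^{-1}\log(2-2r)\quad(\tfrac12\le r\le1),
\]
so that $t(1)=\infty$. On $L^2(D;\R^{d+1})$ we consider
\begin{equation}\label{e.KT}
K_r=\int_0^{t(r)}\cD e^{-t\cL}\cD^*\,dt=\cD\cG\big(1-e^{-t(r)\cL}\big)\cD^*,\qquad T_r=V(1+K_rV)^{-1}.
\end{equation}
We also need versions on the whole space. With $\cD_0v=(\nabla v,0)$ and $\cL_0=-\nabla\cdot\ol a\nabla$ on $\R^d$, let
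\[
K^0_r=\int_0^{r^2}\cD_0e^{-t\cL_0}\cD_0^*\,dt,\qquad T^0_r=V(1+K^0_rV)^{-1},\qquad r>0 .
\]
The transposed medium $a^T$ has effective matrix $\ol a^T$, hence the same $\cL$, and its scattering operator is $T_r^*$. All that follows therefore applies to the adjoints as well.

\begin{lemma}\label{l.bound}
There is $c_0\in(0,\frac12)$ such that, for every weight $w>0$ with $|\nabla\log w|\le c_0/r$, the operators $K_r$, $(1+K_rV)^{-1}$ and $T_r$ have norm at most $C$ on $L^2(w^2dx)$. The same holds for the whole space versions, and with $V$ replaced by $\bone_EV$ for any Borel set $E$.
\end{lemma}

\begin{proof}
Let $m=1-e^{-t(r)\cL}$ and $J=\cD\cL^{-1/2}m^{1/2}$. Then $J$ is bounded, $K_r=JJ^*$ and $J^*\ol AJ=m$. By (A) and the Poincar\'e inequality,
\[
(v,(1+J^*VJ)v)=(v,(1-m)v)+\la Jv,(\ol A+V)Jv\ra\ge(v,(1-m)v)+c\,(v,mv)\ge c\|v\|_{L^2}^2 .
\]
Hence $(1+K_rV)^{-1}=1-J(1+J^*VJ)^{-1}J^*V$ is bounded on $L^2$. The argument applies to $\bone_EV$ because $\ol a$ is elliptic. It applies to $K_r^0$ without the Poincar\'e inequality.

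For weights we use the Combes--Thomas argument \cite{CT}. If $r>1/2$, then $w$ is comparable to a constant on $D$. Otherwise, and always in the whole space, Lemma \ref{l.heat} bounds the kernel of $wK_rw^{-1}-K_r$ by
\[
C\int_0^{r^2}t^{-d/2-1}e^{-c|x-y|^2/t}\big(e^{c_0|x-y|/r}-1\big)\,dt .
\]
By Schur's test this operator has norm at most $C\int_0^{r^2}c_0r^{-1}t^{-1/2}dt\le Cc_0$. For small $c_0$, a Neumann series bounds $(1+wK_rw^{-1}V)^{-1}$.
\end{proof}

Equation \eqref{e.rpde} reads $\cL u^\eps+\cD^*V\cD u^\eps=f$. Thus $\cD u^\eps=(1+K_1V)^{-1}\cD u$, and
\begin{equation}\label{e.rep}
u^\eps-u=-\cG\cD^*T_1\cD u,\qquad (u^\eps-u,\varphi)=-\la\cD\cG\varphi,T_1\cD u\ra .
\end{equation}
For $\ell\le L$ the resolvent identity gives
\begin{equation}\label{e.res}
T_L-T_\ell=-T_\ell(K_L-K_\ell)T_L=-T_L(K_L-K_\ell)T_\ell .
\end{equation}
Let $p_t$ be the kernel of $e^{-t\cL}$, and set $k_{r,z}=(rt'(r))^{1/2}\,\cD p_{t(r)/2}(\cdot,z)$ for $z\in D$. By the semigroup property,
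\begin{equation}\label{e.dK}
r\partial_rK_r=\int_Dk_{r,z}\otimes k_{r,z}\,dz .
\end{equation}
Since $K_r\to K_1$ in norm as $r\to1$, we obtain the \emph{flow equation}
\begin{equation}\label{e.flow}
\la g,(T_L-T_\ell)h\ra=-\int_\ell^L\!\!\int_D\la g,T_rk_{r,z}\ra\,\la k_{r,z},T_rh\ra\,dz\,\frac{dr}r,\qquad 0<\ell\le L\le1 .
\end{equation}

\subsection{Test functions and locality}
For $g:D\to\R^{d+1}$ and $y\in D$, let
\[
[g]_r(y)=|g(y)|+\sup_{y'\in D,\ 0<|y'-y|\le r}\Big(\frac r{|y-y'|}\Big)^{1/2}|g(y)-g(y')| .
\]
We use two classes of functions that are regular at scale $r$. For $x\in\R^d$,
\[
\cB_r=\{h:\ [h]_r\le1\},\qquad \cP_r(x)=\{g:\ [g]_r(y)\le r^{-d}e^{-|y-x|/r}\text{ for all }y\in D\}.
\]
Pairing with an element of $\cP_r(x)$ is a local average. Lemma \ref{l.heat} and the choice of $t(r)$ give $k_{r,z}\in C\cP_r(z)$. Elliptic regularity gives $\cD\cG\varphi\in C\|\varphi\|_{L^\infty}\cB_1$, and $\cB_1\subset C\cP_1(0)$ because $D$ is bounded.

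Fix a nonnegative $\chi\in C_c^\infty(B_1)$ of integral one, and let $\chi_{\ell,z}=\ell^{-d}\chi((\cdot-z)/\ell)$. If $g\in\cP_L(x)$ and $\ell\le L$, then $L^dg\in\cB_L\subset\cB_\ell$ and
\begin{equation}\label{e.split}
g=L^{-d}\int_{\R^d}g_z\,dz,\qquad g_z:=\chi_{\ell,z}L^dg\in Ce^{-|z-x|/L}\,\cP_\ell(z).
\end{equation}

We record some consequences of Lemma \ref{l.bound}, used with $w=e^{-c_0|\cdot-x|/r}$ and with $w^{1/2}$. They hold for the whole space operators too. Let $|h|\le1$. First,
\begin{equation}\label{e.locL2}
\|(1+K_rV)^{-1}h\|_{L^2(B_r(x))}+\|T_rh\|_{L^2(B_r(x))}\le Cr^{d/2}.
\end{equation}
Next, if $\rho,\ell\le r$ and $|g|\le\rho^{-d}e^{-|\cdot-x|/\rho}$, then $\|g/w\|_{L^2}\le C\rho^{-d/2}$, so
\begin{equation}\label{e.decay}
|\la g,T_\ell h\ra|\le C(r/\rho)^{d/2}\sup_ye^{-c|y-x|/r}|h(y)| .
\end{equation}
Finally, let $T_\ell'$ be built from $V'=\bone_{B_{jr}(x)}V$. Then $T_\ell-T'_\ell=(1+VK_\ell)^{-1}(V-V')(1+K_\ell V')^{-1}$, and $w^{1/2}\le e^{-c_0j/2}$ on the support of $V-V'$. For the same $g$ we get
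\begin{equation}\label{e.local}
|\la g,(T_\ell-T_\ell')h\ra|\le C(r/\rho)^{d/2}e^{-cj}.
\end{equation}

For $E\subset\R^d$ let $\cF^\eps(E)=\cF(\{y:\eps(y+\square)\cap E\ne\emptyset\})$. We call a jointly measurable family $(F_z)_{z\in\R^d}$ \emph{$r$-local} if $|F_z|\le C$ and, for each $j\ge1$, the variable $F_z$ is uniformly within $Ce^{-cj}$ of an $\cF^\eps(B_{jr}(z))$-measurable one. Families indexed by $D$ are extended by zero. Sums and products of two $r$-local families are $r$-local. By \eqref{e.decay} and \eqref{e.local}, $\la g_z,T_\ell h\ra$ is $r$-local whenever $g_z\in C\cP_r(z)$, $|h|\le1$ and $\ell\le r$.

\subsection{Comparison with a stationary field}
For $s\ge1$ define a matrix field $\Xi_s$ by
\[
\Xi_s(\cdot/\eps)\,e=T^0_{s\eps}e\qquad\text{for constant vectors }e\in\R^{d+1}.
\]
By scaling, $\Xi_s$ does not depend on $\eps$. It is $\Z^d$-stationary and block diagonal, with last entry $q-\ol q$. Stationarity and \eqref{e.locL2} give $\E\int_\square|\Xi_s|^2\le C$. We set $m_s=\E\int_\square\Xi_s$.

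\begin{lemma}\label{l.compare}
Let $\eps\le\ell=s\eps\le L\le1$, $g\in\cP_L(x)$ and $h\in\cB_L$. With $g_z$ as in \eqref{e.split}, the family $E_z=\la g_z,T_\ell h-\Xi_s(\cdot/\eps)h\ra$ is $\ell$-local. It satisfies $|E_z|\le\theta(z)$ for a deterministic function $\theta$ with
\begin{equation}\label{e.theta}
\theta(z)\le Ce^{-|z-x|/L},\qquad L^{-d}\!\int\theta^2\le C\,\ell/L,\qquad L^{-d}\!\int\theta\le C(\ell/L)^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{e.mean}
|\E\la g,(T_\ell-m_s)h\ra|\le C(\ell/L)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The second term of $E_z$ is $\sum_i\la h_ig_z,T^0_\ell e_i\ra$, so locality follows from \eqref{e.local}. Let $\delta=\dist(z,\partial D)$. We show that one can take
\[
\theta(z)=Ce^{-|z-x|/L}\big[(\ell/L)^{1/2}+1\wedge(\ell/\delta)\big].
\]
This function satisfies \eqref{e.theta} because $\partial D$ is Lipschitz.

Normalize so that $g_z\in\cP_\ell(z)$. Then $|E_z|\le C$, and $E_z=0$ if $\dist(z,D)>\ell$. So we may assume $z\in D$, $\delta\ge4\ell$ and $\ell\le1/2$. By \eqref{e.locL2} and \eqref{e.decay}, replacing $h$ by the constant $e=h(z)$ costs $C(\ell/L)^{1/2}$. Extend $K_\ell$ by zero outside $D$. As in \eqref{e.res},
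\[
\la g_z,(T_\ell-T^0_\ell)e\ra=\la G,(K^0_\ell-K_\ell)F\ra,\qquad G=(T^0_\ell)^*g_z,\quad F=T_\ell e .
\]
With $w=e^{-c_0|\cdot-z|/\ell}$ we have $\|G/w\|_{L^2}\le C\ell^{-d/2}$ and $\|w^{1/2}F\|_{L^2}\le C\ell^{d/2}$.

Define $K'_\ell$ like $K^0_\ell$, but with Dirichlet conditions on $\partial D$. The operator $K_\ell-K_\ell'$ consists of entries with at most one derivative and of the effect of the factor $1-e^{-t\ol q}$. Its kernel is thus at most $C\int_0^{\ell^2}t^{-(d+1)/2}e^{-c|y-y'|^2/t}dt$. Its weighted norm, and hence its contribution, is at most $C\ell\le C(\ell/L)^{1/2}$.

In $\la G,(K^0_\ell-K'_\ell)F\ra$ we may restrict both $G$ and $F$ to $B_{\delta/2}(z)$, at a cost $Ce^{-c\delta/\ell}$ by the weighted bounds. On this ball, $\|G\|_{L^1}\le C$ and $\|F\|_{L^1}\le C\delta^d$, and the kernel of $K_\ell^0-K_\ell'$ is at most $C\ell^2\delta^{-d-2}$ by Lemma \ref{l.reflect}. The remaining contribution is therefore at most $C(\ell/\delta)^2$. This proves the bound on $E_z$.

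Finally, $\E\,\Xi_s$ is periodic, bounded in $L^2(\square)$, and has mean $m_s$. Freezing $g$ and $h$ on each cell gives $|\la g,(\E\,\Xi_s(\cdot/\eps)-m_s)h\ra|\le C(\eps/L)^{1/2}$. Together with \eqref{e.split} and \eqref{e.theta}, this is \eqref{e.mean}.
\end{proof}

\subsection{Qualitative homogenization}
For $s\ge1$ define
\begin{equation}\label{e.XY}
X_p(s)=\sup\|\la g,T_{s\eps}h\ra\|_p,\qquad Y_p(s)=\sup\|\la g,T_{s\eps}h\ra^\circ\|_p,\qquad\mu(s)=\sup|\E\la g,T_{s\eps}h\ra| .
\end{equation}
The suprema are over $\eps\le1/s$, $x\in\R^d$, $g\in\cP_{s\eps}(x)$, $h\in\cB_{s\eps}$, and the two media $a$ and $a^T$. All three functions are bounded, by \eqref{e.decay}.

\begin{lemma}\label{l.qual}
$X_2(s)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. Let $s\ge1/\delta$, $\ell=s\eps$ and $n=\lceil\delta s\rceil$, and cut space into the cubes $Q$ of the grid $n\eps\Z^d$. By \eqref{e.locL2}, discarding the cubes that meet $\partial D$ and freezing $g$ on the others changes $\la g,T_\ell h\ra$ by at most $C\delta^{1/2}$. It therefore suffices to show that the average of $T_\ell h$ over a cube $Q\subset D$ tends to zero in $L^2(\Omega)$, along any sequence of choices of $(s,\eps,h,Q)$ with $s\to\infty$. By stationarity we may translate $D$ so that $Q=n\eps\square$.

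Write $j=(1+K_\ell V)^{-1}h=h+\cD v$, where $v=-\cG(1-e^{-t(\ell)\cL})\cD^*T_\ell h$. Then $T_\ell h=Vj$ and
\[
\cD^*\big(A(\cdot/\eps)j-\ol Ah\big)=e^{-t(\ell)\cL}\cD^*T_\ell h .
\]
The right side is bounded by $C/\ell$, by Lemma \ref{l.heat} and \eqref{e.decay}. Rescale $Q$ to $\square$ and split $j=(j',j^0)\in\R^d\times\R$, and likewise $h$. Then $j$ is bounded in $L^2(\square)$, the functions $h$ and $j^0$ are precompact in $L^2(\square)$, and $j'-h'$ is a gradient. Also $\nabla\cdot(a(n\cdot)j')$ is precompact in $H^{-1}(\square)$.

For $e\in\R^d$ let $b=e+\nabla\phi^*_e$ be the corrected gradient of the medium $a^T$; see \cite[Chapter 7]{JKO}. Almost surely, $b(n\cdot)$ is curl free and tends weakly to $e$, while $(a^Tb)(n\cdot)$ is divergence free and tends weakly to $\ol a^Te$. Apply the div-curl lemma to both sides of
\[
b(n\cdot)\cdot a(n\cdot)j'=(a^Tb)(n\cdot)\cdot j' .
\]
We get $(a(n\cdot)-\ol a)j'\rightharpoonup0$. The ergodic theorem gives $(q(n\cdot)-\ol q)j^0\rightharpoonup0$. So the average of $Vj$ over $Q$ tends to zero almost surely, and it is bounded.
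\end{proof}

\section{Estimates for the Homogenization Error}\label{s.size}

We now assume (A)(P)(H). The estimates of this section use (H) only through the following lemma.

\begin{lemma}\label{l.avg}
Let $\eps\le r\le L\le1$. Let $(F_z)$ be $r$-local, with $\|F_z^\circ\|_p\le\theta(z)\le Ce^{-c|z-x|/L}$. Then for each $\eta\in(0,1)$,
\[
\Big\|L^{-d}\!\int F_z^\circ\,dz\Big\|_p\le C_\eta\Big(\frac rL\Big)^\beta\Theta^{1-\eta},\qquad\Theta:=\sup\theta\wedge\Big(L^{-d}\!\int\theta^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\E_0=\E$, and for $j\ge1$ let $\E_j$ be the conditional expectation given $\cF^\eps(B_{jr}(z))$. Then $F_z^\circ=\sum_{j\ge1}F_z^j$ with $F_z^j=(\E_j-\E_{j-1})F_z$, and
\[
\|F_z^j\|_p\le\theta_j(z):=C\big(\theta(z)\wedge e^{-cj}\big).
\]
We claim that, for a cube $Q$ of side $L$,
\begin{equation}\label{e.avgj}
\Big\|L^{-d}\!\int_QF^j_z\,dz\Big\|_p\le C\Big(\frac{jr}L\Big)^\beta\Big(L^{-d}\!\int_Q\theta_j^2\Big)^{1/2}.
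\end{equation}
For $jr>L$ this is the triangle inequality. Otherwise cut $Q$ along the grid $m\eps\Z^d$, where $m=\lceil jr/\eps\rceil$. The integral over a piece $Q'$ is centered and measurable for a translate of $\Lambda_{3m}$ by a vector of $m\Z^d$. Its squared $L^p$ norm is at most $C(jr)^d\int_{Q'}\theta_j^2$. The pieces fall into $12^d$ classes, to each of which (H) applies with $n=3m$ and $N\le CL/(jr)$. This gives \eqref{e.avgj}.

The last factor in \eqref{e.avgj} is at most a constant times each of $\Theta$, $e^{-cj}$ and $e^{-c\dist(x,Q)/L}$. Take the geometric mean with weights $1-\eta,\eta/2,\eta/2$, and sum over $j$ and over a tiling by cubes $Q$.
\end{proof}

In particular, \eqref{e.split} gives, for $\eps\le\ell\le L\le1$, $g\in\cP_L(x)$ and $h\in\cB_L$,
\begin{equation}\label{e.linear}
\|\la g,T_\ell h\ra^\circ\|_p\le C(\ell/L)^\beta,\qquad\|\la g,T_\ell h\ra\|_2\le CX_2(\ell/\eps).
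\end{equation}

\subsection{An algebraic rate}
Set $\beta_0=\beta\wedge\frac12$.

\begin{lemma}\label{l.step}
For all $s,N\ge1$,
\begin{equation}\label{e.step}
X_p(Ns)\le C\big(X_2(s)^{7/4}+N^{-\beta_0/2}\big),\qquad\mu(Ns)\le C\big(X_2(s)^{7/4}+N^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $X=X_2(s)$, $\ell=s\eps$ and $L=N\ell\le1$. Taking $L=1$ and constant $g,h$ in \eqref{e.mean} and \eqref{e.linear}, and letting $\eps\to0$, we see that $|m_s|\le CX$.

\smallskip
{\it Step 1: the change of scale is quadratic.} Let $\Delta=K_L-K_\ell\ge0$. Using \eqref{e.res} twice,
\[
T_L-T_\ell=-T_\ell\Delta^{1/2}\big(1-\Delta^{1/2}T_L\Delta^{1/2}\big)\Delta^{1/2}T_\ell .
\]
The middle factor is bounded. For $g\in\cP_L(x)$ and $g'\in\cP_L(x')$, set $R(g,g')=L^d\la g,(T_L-T_\ell)g'\ra$. Then
\[
|R(g,g')|\le C\big(\cE^*(g)+\cE(g')\big),\qquad\cE(g'):=L^d\la T_\ell g',\Delta T_\ell g'\ra,
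\]
where $\cE^*$ refers to the transposed medium. Write $T_\ell=m_s+(T_\ell-m_s)$. Since $\Delta$ is bounded, \eqref{e.dK} gives
\[
\cE(g')\le C|m_s|^2+2\int_\ell^LL^{-d}\!\int_DZ_{r,z}^2\,dz\,\frac{dr}r,\qquad Z_{r,z}=\la k_{r,z},(T_\ell-m_s)L^dg'\ra .
\]
The family $Z_{r,z}$ is $r$-local. By \eqref{e.linear}, \eqref{e.mean} and \eqref{e.decay},
\[
\|Z_{r,z}\|_2\le CX,\qquad\|Z_{r,z}\|_{2p}\le C(\ell/r)^{\beta_0},\qquad|Z_{r,z}|\le Ce^{-c|z-x'|/L}.
\]
Hence $\E Z_{r,z}^2\le CX^{15/8}(\ell/r)^{\beta_0/16}e^{-c|z-x'|/L}$, and so $\E\,\cE(g')\le CX^{15/8}$. Lemma \ref{l.avg} with $\eta=\frac12$ bounds the $L^p$ norm of the centered part of $L^{-d}\int Z_{r,z}^2dz$ by $C(r/L)^\beta(\ell/r)^{\beta_0}\le CN^{-\beta_0}$. Integrating in $r$,
\begin{equation}\label{e.R}
\E|R(g,g')|\le CX^{15/8},\qquad\|R(g,g')\|_p\le C\big(X^{15/8}+N^{-\beta_0}\log N\big).
\end{equation}

Now let $h\in\cB_L$. Then $\chi_{L,x'}h\in C\cP_L(x')$ and $\la g,(T_L-T_\ell)h\ra=L^{-d}\int R(g,\chi_{L,x'}h)\,dx'$. By \eqref{e.decay} the integrand is at most $Ce^{-c|x-x'|/L}$. Take the geometric mean of this bound and \eqref{e.R}, with weights $\frac1{15}$ and $\frac{14}{15}$, and integrate. We get
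\begin{equation}\label{e.R2}
\E|\la g,(T_L-T_\ell)h\ra|\le CX^{7/4},\qquad\|\la g,(T_L-T_\ell)h\ra\|_p\le C\big(X^{7/4}+N^{-\beta_0/2}\big).
\end{equation}

{\it Step 2: the mean is quadratic.} Take $L=1$ and constant $g,h$, and let $\eps\to0$ with $s$ fixed. Then $\E\la g,T_1h\ra\to0$ by Lemma \ref{l.qual}, and $\E\la g,T_\ell h\ra\to\la g,m_sh\ra$ by \eqref{e.mean}. So \eqref{e.R2} improves the bound on $m_s$ to $|m_s|\le CX^{7/4}$.

To conclude, write $T_L=m_s+(T_\ell-m_s)+(T_L-T_\ell)$ and use \eqref{e.mean}, \eqref{e.linear} and \eqref{e.R2}.
\end{proof}

\begin{lemma}\label{l.alg}
With $\kappa=\beta_0/14$ we have, for every $p$,
\begin{equation}\label{e.alg}
X_p(s)\le Cs^{-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta_0$ small. By Lemma \ref{l.qual}, there is $s_0$ such that $X_2\le\delta_0$ on $[s_0,\infty)$. Set $\delta_{j+1}=\delta_j^{3/2}$ and $s_{j+1}=s_j\delta_j^{-4/\beta_0}$. If $X_2(s_j)\le\delta_j$, then \eqref{e.step} gives
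\[
X_2\le C(\delta_j^{7/4}+\delta_j^2)\le\delta_{j+1}\qquad\text{on }[s_{j+1},\infty).
\]
So $X_2\le\delta_j$ on $[s_j,\infty)$ for all $j$. Since $\prod_{i\le j}\delta_i\ge\delta_j^3$, we have $s_{j+1}\le s_0\delta_j^{-12/\beta_0}$. Therefore $X_2(s)\le Cs^{-\beta_0/12}$. Apply \eqref{e.step} once more with $N=s$, and note that $7/96>1/14$.
\end{proof}

\subsection{Scaling of the random fluctuation}
The exponent $\kappa$ is small, but it does not depend on $p$. This is enough to reach the exponent $\beta$ by iterating the flow equation.

\begin{lemma}\label{l.sharp}
For every $p$ we have $Y_p(s)\le Cs^{-\beta}$. Moreover, for $g,h\in\cB_1$ and $1\le s\le1/\eps$,
\begin{equation}\label{e.tail}
\|\la g,(T_1-T_{s\eps})h\ra^\circ\|_p\le C\eps^\beta s^{-\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $Y_p(s)\le C_ps^{-\alpha}$ for all $p$, where $\alpha\in[0,\beta]$. This is true for $\alpha=0$. Let $\eps\le\ell\le r\le L\le1$, $g\in\cP_L(x)$ and $h\in\cB_L$. The integrand in \eqref{e.flow} is $L^{-d}U_zW_z$, with
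\[
U_z=\la k_{r,z},T_r^*L^dg\ra,\qquad W_z=\la k_{r,z},T_rh\ra .
\]
The product is $r$-local and bounded by $Ce^{-c|z-x|/L}$. Since $(UW)^\circ=U^\circ\,\E W+(UW^\circ)^\circ$,
\[
\|(U_zW_z)^\circ\|_p\le CX_{2p}(r/\eps)\,Y_{2p}(r/\eps)\le C(\eps/r)^{\alpha+\kappa}.
\]
Lemma \ref{l.avg} with a small $\eta$ yields
\begin{equation}\label{e.iter}
\|\la g,(T_L-T_\ell)h\ra^\circ\|_p\le C\int_\ell^L\Big(\frac rL\Big)^\beta\Big(\frac\eps r\Big)^{\alpha+\kappa/2}\frac{dr}r .
\end{equation}
Take $\ell=\eps$ and add the first bound of \eqref{e.linear}. We find that $\alpha$ may be replaced by $(\alpha+\kappa/4)\wedge\beta$. After finitely many steps $\alpha=\beta$, and then \eqref{e.iter} with $L=1$ is \eqref{e.tail}.
\end{proof}

\begin{remark}\label{r.bias}
If $\beta\le1/5$, then \eqref{e.alg} holds with $\kappa=\beta$, and $\mu(s)=o(s^{-\beta})$. Indeed, suppose that $X_2(s)\le Cs^{-\alpha}$ with $0<\alpha\le\beta$. The choice $N=s^{7\alpha/2}$ in \eqref{e.step} gives
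\[
\mu(s)\le Cs^{-7\alpha/(4+14\alpha)}\le Cs^{-35\alpha/34}.
\]
Since $X_p\le\mu+Y_p$, we can replace $\alpha$ by $\frac{35}{34}\alpha\wedge\beta$, and both claims follow by iteration.
\end{remark}

For tightness we need test functions that live on a smaller scale than the operator.

\begin{lemma}\label{l.two}
Let $\kappa\in(0,\beta]$ be any exponent for which \eqref{e.alg} holds for all $p$. Let $\eps\le L\le r\le R\le1$, $g\in\cP_L(x)$ and $h\in\cB_R$. Then
\[
\|\la g,T_Rh\ra\|_p\le C\Big(\frac\eps L\Big)^\kappa,\quad\ \|\la g,T_Rh\ra^\circ\|_p\le C\Big(\frac\eps L\Big)^\beta,\quad\ \|\la g,(T_R-T_r)h\ra\|_p\le C\Big(\frac\eps r\Big)^{\kappa/2}.
\]
\end{lemma}

\begin{proof}
Suppose that, for some $\nu\ge0$, all $p$, all $r\in[L,1]$ and all $h'\in\cB_r$,
\begin{equation}\label{e.nu}
\|\la g,T_rh'\ra\|_p\le C(r/L)^\nu,\qquad\|\la g,T_rh'\ra^\circ\|_p\le C(r/L)^\nu(\eps/L)^\beta .
\end{equation}
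By Lemma \ref{l.sharp} this holds for $\nu=d+\frac12$, because $g\in C(r/L)^{d+1/2}\cP_r(x)$. Write the inner integral in \eqref{e.flow} as $I_r=r^{-d}\int_DU_zW_z\,dz$, where now
\[
U_z=\la g,T_r\,r^dk_{r,z}\ra,\qquad W_z=\la k_{r,z},T_rh\ra .
\]
The variable $U_z$ obeys \eqref{e.nu}. By \eqref{e.decay} it also obeys $|U_z|\le C(r/L)^{d/2}e^{-c|z-x|/r}$. A geometric mean with small weight on the latter bound gives
\[
r^{-d}\!\int\|U_z\|_{2p}\,dz\le C\Big(\frac rL\Big)^{\nu+\kappa/2},\qquad r^{-d}\!\int\|U^\circ_z\|_p\,dz\le C\Big(\frac rL\Big)^\nu\Big(\frac\eps L\Big)^\beta\Big(\frac r\eps\Big)^{\kappa/2}.
\]
We also have $\|W_z\|_{2p}\le C(\eps/r)^\kappa$ and $\|W_z^\circ\|_{2p}\le C(\eps/r)^\beta$. Splitting $(UW)^\circ$ as before and using $\kappa\le\beta$,
\begin{equation}\label{e.Ir}
\|I_r\|_p\le C(\eps/L)^\kappa(r/L)^{\nu-\kappa/2},\qquad\|I_r^\circ\|_p\le C(\eps/L)^\beta(r/L)^{\nu-\kappa/2}.
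\end{equation}
Now $\la g,T_Rh\ra=\la g,T_Lh\ra-\int_L^RI_r\,dr/r$, and the first term is controlled by \eqref{e.alg} and Lemma \ref{l.sharp}. So $\nu$ may be replaced by $(\nu-\kappa/4)\vee0$. After finitely many steps $\nu=0$, and integrating \eqref{e.Ir} gives the three estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.size}]
The bound on $(u^\eps-\E u^\eps,\varphi)$ follows from \eqref{e.rep} and Lemma \ref{l.sharp}. For $\gamma<1$ the spectral theorem gives
\[
\|v\|_{\cH^\gamma}^2\le C\int_0^{1/2}r^{4-2\gamma}\|\cL e^{-r^2\cL/2}v\|_{L^2}^2\,\frac{dr}r .
\]
By \eqref{e.rep}, $\cL e^{-r^2\cL/2}(u^\eps-u)(z)=-(\sqrt2\,r)^{-1}\la k_{r,z},T_1\cD u\ra$. For $r\ge\eps$ we apply Lemma \ref{l.two} with $L=r$ and $R=1$. For $r<\eps$ we use that the operator \eqref{e.dK} is bounded on $L^2$. Minkowski's inequality then gives
\[
\big\|\,\|u^\eps-\E u^\eps\|_{\cH^\gamma}\big\|_p^2\le C\int_0^{1/2}r^{2-2\gamma}\Big(1\wedge\frac\eps r\Big)^{2\beta}\frac{dr}r .
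\]
This proves \eqref{e.size} and, with $\gamma=0$, \eqref{e.sizeL2}.

If $\beta\le1/5$, Remark \ref{r.bias} allows the same computation without centering. So $\eps^{-\beta}(\E u^\eps-u)$ is bounded in $\cH^\gamma$ for all $\gamma<1-\beta$. Its pairing with each $\phi_k$ is $O(\eps^{-\beta}\mu(1/\eps))=o(1)$. The last claim follows by compact embedding.
\end{proof}

\section{Limiting Distribution of the Random Fluctuation}\label{s.law}

\subsection{The transfer principle}
The observables of Theorem \ref{t.transfer} are
\begin{equation}\label{e.Fn}
F_n=\E\Big[\int_\square\Xi_n\ \Big|\ \cF(\Lambda_{n^2})\Big].
\end{equation}
By \eqref{e.decay} and \eqref{e.local}, used with $\rho=\eps$ and $r=n\eps$,
\begin{equation}\label{e.Fn2}
|F_n|\le Cn^{d/2},\qquad\Big|F_n-\int_\square\Xi_n\Big|\le Cn^{d/2}e^{-cn}.
\end{equation}

\begin{lemma}\label{l.transfer}
For $g,h\in\cB_1$ and $n\ge1$,
\[
\limsup_{\eps\to0}\big\|\eps^{-\beta}\la g,T_1h\ra^\circ-S_\eps(F_n,g\otimes h)\big\|_p\le Cn^{-\kappa/2}.
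\]
\end{lemma}

\begin{proof}
We make three replacements in $\la g,T_1h\ra^\circ$ and estimate the cost of each in $L^p(\Omega)$.

First replace $T_1$ by $T_{n\eps}$. By \eqref{e.tail} this costs $C\eps^\beta n^{-\kappa/2}$.

Next replace $T_{n\eps}h$ by $\Xi_n(\cdot/\eps)h$. By Lemmas \ref{l.compare} and \ref{l.avg}, with $L=1$ and $\eta=\frac12$, this costs $C(n\eps)^{\beta+1/4}=o(\eps^\beta)$.

Finally we pass to the sum. For $z\in\eps(y+\square)$ let
\[
E_z'=\eps^{-d}\int_{\eps(y+\square)\cap D}g\cdot\Xi_n(\cdot/\eps)h\ -\ \bone_{\eps y\in D}\ g(\eps y)\cdot(F_n\circ\tau_y)h(\eps y).
\]
By \eqref{e.decay}, \eqref{e.local} and \eqref{e.Fn2}, the family $n^{-d/2}E'_z$ is $n\eps$-local. It is bounded by $C(\eps^{1/2}+e^{-cn})$ on cells inside $D$, and by $C$ on cells that meet $\partial D$. The latter have total volume $O(\eps)$. Lemma \ref{l.avg} bounds the cost by $Cn^{d/2}(n\eps)^\beta(\eps^{1/2}+e^{-cn})^{1/2}$. Adding the three costs proves the lemma.
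\end{proof}

\begin{proof}[Proof of Theorem \ref{t.transfer}]
Part (i) is Lemma \ref{l.transfer} combined with \eqref{e.rep}. For (ii), the laws of $\eps^{-\beta}(u^\eps-\E u^\eps)$ are tight in $\cH^\gamma$, by \eqref{e.size} with a slightly larger $\gamma$. Let $\cU$ be a subsequential limit and let $\varphi\in\operatorname{span}\{\phi_k\}$, so that $\varphi$ is bounded. By (i),
\[
\Big|\E\,e^{i(\cU,\varphi)}-\lim_{\eps\to0}\E\,e^{-iS_\eps(F_n,\cD\cG\varphi\otimes\cD u)}\Big|\le C_{f,\varphi}\,n^{-\kappa/2}.
\]
Letting $n\to\infty$ gives the stated formula, which determines the law of $\cU$.
\end{proof}

\subsection{The short range correlated setting}
The next argument is that of Bryc and Smole\'nski \cite{BS}.

\begin{lemma}\label{l.rho}
If $\varrho(r)\to0$, then {\upshape(H)} holds with $\beta=d/2$.
\end{lemma}

\begin{proof}
Let $\dist(U,U')\ge r$. On $\cF(U)$-measurable variables, the map $F\mapsto\E[F|\cF(U')]-\E F$ has norm at most $\varrho(r)$ in $L^2$ and at most $2$ in $L^\infty$. By interpolation its $L^p$ norm is at most $1/2$ once $r\ge r_p$. Splitting the indices $z$ into a number of classes that depends only on $p$, we may assume that the boxes in (H) are $r_p$-separated.

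For a partition $I\cup J$ of the indices, write $S=\sum F_z=S_I+S_J$. Conditioning on the boxes of $I$ gives $\|S_I\|_p\le\|S\|_p+\frac12\|S_J\|_p$. Adding the symmetric inequality, $\|S_I\|_p+\|S_J\|_p\le4\|S\|_p$. Applied to the variables $\pm F_z$, this shows that $\|\sum F_z\|_p\le4\|\sum\pm F_z\|_p$ for every choice of signs. Average the $p$th power over the signs, and use the inequalities of Khintchine and Minkowski.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.short}]
We use Bradley's central limit theorem \cite{Bradley}. It concerns a centered, square integrable, stationary field on $\Z^d$ whose coefficient $\varrho$ tends to zero. If $\Sigma_N$ is its sum over a cube of side $N$, then $N^{-d}\Var\Sigma_N$ converges to some $Q\ge0$, and $N^{-d/2}\Sigma_N$ converges in law to $\mathcal N(0,Q)$. This applies to $(F^\circ\circ\tau_y)_y$ for each local observable $F$, and defines a quadratic form $Q(F)$.

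Let $G_i$ be local observables and $\psi_i\in C(\ol D)$. We claim that
\begin{equation}\label{e.clt}
\sum_iS_\eps(G_i,\psi_i)\xrightarrow{\rm distribution}\mathcal N\Big(0,\int_DQ\Big(\sum_i\psi_i(x)G_i\Big)dx\Big).
\end{equation}
By \eqref{e.Sbound}, it suffices to treat functions $\psi_i$ that are constant on finitely many disjoint closed cubes and vanish elsewhere. Bradley's theorem applies on each cube. Different cubes become independent in the limit, because $\varrho(c/\eps)\to0$. This proves \eqref{e.clt}, so Theorem \ref{t.transfer}(ii) applies.

Apply Lemma \ref{l.transfer} with constant $g,h$. Together with \eqref{e.clt} and Fatou's lemma, it shows that each entry of $F_n$ is a Cauchy sequence for the seminorm $Q^{1/2}$. Hence the quadratic forms $\Psi\mapsto Q(\Psi:F_n)$ on matrices converge. We take their limit as the covariance of $(W^a,W^q)$. The formula for $\cU$ follows from \eqref{e.clt}, and the last two assertions follow from the block form of $F_n$.
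\end{proof}

\section{The Long Range Correlated Setting}\label{s.long}

Let $d=2$, and let $(\sigma_y)_{y\in\Z^2}$ be the nearest neighbor Ising model at the critical temperature and zero field. Fix $a_\pm>0$ and $q_\pm\ge0$. On the cell $y+\square$, set $(a,q)=(a_\pm I,q_\pm)$ according to the sign of $\sigma_y$. We let $\cF_0$ be generated by $\sigma_0$ and take $\beta=1/8$. Then (A) and (P) hold, and $\ol a$ is scalar by symmetry.

Camia, Garban and Newman \cite[Theorem 1.2]{CGN1} proved that $\eps^{15/8}\sum_y\sigma_y\delta_{\eps y}$ converges in law to a random distribution $\Phi$, the magnetization field. By \eqref{e.Sbound}, which Lemma \ref{l.H} justifies, the convergence extends to test functions $\bone_D\psi$ with $\psi\in C(\ol D)$.

\begin{theorem}\label{t.ising}
Let $c_q=(q_+-q_-)/2$. There is a constant $c_a$, depending only on $a_\pm$, such that the following holds. For $f\in L^\infty(D)$ and $\gamma<7/8$, the field $\eps^{-1/8}(u^\eps-u)$ converges in law in $\cH^\gamma$, and in particular in $L^2(D)$, to $\cU$, where
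\[
(\cU,\varphi)=-\Phi\big(\bone_D\,[\,c_a\nabla\cG\varphi\cdot\nabla u+c_q\,u\,\cG\varphi\,]\big).
\]
If $a_+\ne a_-$, then $c_a$ is nonzero and has the sign of $a_+-a_-$.
\end{theorem}

\begin{remark}
No nonzero variable $(\cU,\varphi)$ is Gaussian. Indeed, Griffiths' first inequality and \cite[Theorem 1.2]{CGN2} give $\log\E\,e^{t\Phi(\bone_D\psi)}=O(|t|^{16/15})$ as $|t|\to\infty$. If $q=0$, $a_+\ne a_-$ and $f\ne0$, then $(\cU,f)=-c_a\Phi(\bone_D|\nabla u|^2)$ is nonzero by (I1) below. So the order $\eps^{1/8}$ is exact.
\end{remark}

We use the Edwards--Sokal coupling with the FK-Ising model and the classical correlation inequalities; see \cite{Grimmett}. Let $\cO_R$ be generated by the spins with $|y|_\infty\ge R$. We write $\la\cdot\ra_R^\xi$ for the expectation given that these spins equal $\xi$, and $\sigma_E=\prod_{y\in E}\sigma_y$. Three further known facts are needed.
\begin{enumerate}
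\item[(I1)] $\E\sigma_0\sigma_y$ is comparable to $|y|^{-1/4}$. For $R\ge2n\ge2$ and any boundary condition, the FK probability of an open path from $|y|_\infty=n$ to $|y|_\infty=R$ is at most $(1-c)\wedge C(n/R)^{1/8}$. See \cite[Theorem 1 and Section 5]{DHN}; the power in the second statement comes from the first by the usual gluing of crossings.
\item[(I2)] If $E$ is finite and $|E|$ is even, then $\la\sigma_E\ra_R^+-\E\sigma_E\le C_E/R$. This follows from \cite[Theorem 1.1]{GHP} for a disc, and monotonicity in the domain.
\item[(I3)] (Lebowitz's inequality \cite{Leb}) For $E\subset\Lambda_{R-1}$ and every $\xi$,
\[
\big|\la\sigma_0\ra^+_R\la\sigma_0\sigma_E\ra^\xi_R-\la\sigma_0\ra^\xi_R\la\sigma_0\sigma_E\ra^+_R\big|\le\la\sigma_E\ra^+_R-\la\sigma_E\ra^\xi_R .
\]
\end{enumerate}

\subsection{Decay of averages}

\begin{lemma}\label{l.mix}
If $F$ is $\cF(\Lambda_n)$-measurable and $R\ge2n$, then $|\E[F^\circ|\cO_R]|\le C(n/R)^{1/8}\,\E|F|$.
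\end{lemma}

\begin{proof}
Let $Z(\zeta,\xi)$ be the partition function of the annulus between $\Lambda_n$ and $\{|y|_\infty\ge R\}$, with inner spins $\zeta$ and outer spins $\xi$. Marginals of log-supermodular weights are log-supermodular. Therefore
\[
\Gamma(\zeta,\xi)=\log\frac{Z(\zeta,\xi)Z(-,-)}{Z(\zeta,-)Z(-,\xi)}
\]
is increasing in both arguments. Thus $0\le\Gamma\le\Gamma(+,+)=2\log\big(Z(+,+)/Z(+,-)\big)$.

In the FK expansion, $Z(+,-)/Z(+,+)$ is the probability that the annulus, with both boundaries wired together, has no open crossing. By (I1), $\Gamma(+,+)\le C(n/R)^{1/8}$. The conditional probabilities of $\zeta$ given two different $\xi$ have ratio at most $e^{2\Gamma(+,+)}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l.H}
The critical Ising model satisfies {\upshape(H)} with $\beta=1/8$.
\end{lemma}

\begin{proof}
We may assume $N=2^m$. The grid of level $k$ consists of the sites with a coordinate in $-2n+2^{k+2}n\Z$. Let $\cA_k$ be generated by the spins on this grid, and set $S=\sum F_z$ and $S_k=\E[S|\cA_k]$. Let $n\,d_k(z)\ge2n$ be the distance from $4nz$ to the grid of level $k$. For a face $Q$ of level $k$ or $k+1$, Lemma \ref{l.mix} and the Cauchy--Schwarz inequality give
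\[
\sum_{4nz\in Q}|\E[F_z|\cA_k]|\le C\sum_{4nz\in Q}d_k(z)^{-1/8}\|F_z\|_p\le C2^{7k/8}\Big(\sum_{4nz\in Q}\|F_z\|_p^2\Big)^{1/2}.
\]
By the Markov property, given $\cA_{k+1}$, the difference $S_k-S_{k+1}$ is a sum of independent centered terms, one for each face of level $k+1$. With $\Sigma^2=\sum_z\|F_z\|_p^2$, the Marcinkiewicz--Zygmund inequality gives $\|S_k-S_{k+1}\|_p\le C2^{7k/8}\Sigma$. In the same way $\|S-S_0\|_p\le C\Sigma$. All the boxes lie in one face of level $m$, so $|S_m|\le CN^{7/8}\Sigma$. Summing over $k<m$ gives $\|S\|_p\le CN^{7/8}\Sigma$.
\end{proof}

\subsection{Scaling limit of local observables}

\begin{lemma}\label{l.ope}
There is a linear functional $c(\cdot)$ on local observables, invariant under the lattice symmetries that fix the origin, such that for every bounded $\psi$,
\[
S_\eps(F,\psi)-c(F)\,S_\eps(\sigma_0,\psi)\to0\qquad\text{in }L^2(\Omega).
\]
\end{lemma}

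\begin{proof}
We show that for each $F$ there is a number $c(F)$ with
\begin{equation}\label{e.ope}
\E\big|\E[F^\circ-c(F)\sigma_0\,|\,\cO_R]\big|\le C_FR^{-1/2}.
\end{equation}
By (I1),
\begin{equation}\label{e.lower}
\la\sigma_0\ra_R^+\ge\E\big|\E[\sigma_0|\cO_R]\big|\ge\E\sigma_0\sigma_{Re_1}\ge cR^{-1/4}.
\end{equation}
So $c(F)$ is unique, and therefore linear and invariant. It suffices to treat $\sigma_E$ and $\sigma_0\sigma_E$ with $|E|$ even.

The right side of (I3) is nonnegative, and by (I2) its mean over $\xi$ is at most $C/R$. This gives \eqref{e.ope} for $\sigma_E$, with $c(\sigma_E)=0$. Now set $c_R=\la\sigma_0\sigma_E\ra_R^+/\la\sigma_0\ra_R^+$. Dividing (I3) by $\la\sigma_0\ra_R^+$ and averaging,
\[
\E\big|\E[\sigma_0\sigma_E-c_R\sigma_0\,|\,\cO_R]\big|\le CR^{-3/4}.
\]
The left side can only decrease if $\cO_R$ is replaced by $\cO_{R'}$ with $R'\in[R,2R]$. Comparing with the same bound for $R'$ and using \eqref{e.lower}, we get $|c_R-c_{R'}|\le CR^{-1/2}$. Thus $c_R$ converges at rate $R^{-1/2}$, and \eqref{e.ope} holds for $\sigma_0\sigma_E$.

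For $G=F^\circ-c(F)\sigma_0$, the bound \eqref{e.ope} gives $|\Cov(G,G\circ\tau_y)|\le C_F(1+|y|)^{-1/2}$. Hence $\Var S_\eps(G,\psi)=O(\eps^{1/4})$.
\end{proof}

By (I1), the variance of $S_\eps(\sigma_0,1)$ is bounded below. Lemmas \ref{l.transfer} and \ref{l.ope}, with constant $g,h$, then show that the matrices $c(F_n)$ form a Cauchy sequence. Their last entry is $c_q$. Their $d\times d$ block depends only on $a_\pm$ and commutes with the symmetries of the square, so it is scalar. We define $c_a$ by $\lim_nc(F_n)=\diag(c_aI,c_q)$. Theorem \ref{t.transfer}(i) now gives, for $\varphi\in L^\infty(D)$,
\begin{equation}\label{e.path}
\eps^{-1/8}(u^\eps-\E u^\eps,\varphi)+S_\eps\big(\sigma_0,\ c_a\nabla\cG\varphi\cdot\nabla u+c_q\,u\,\cG\varphi\big)\to0\qquad\text{in }L^2(\Omega).
\end{equation}

\subsection{Non-degeneracy and the limiting distribution}

\begin{lemma}\label{l.nondeg}
If $a_+>a_-$, then $c_a>0$.
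\end{lemma}

\begin{proof}
We may take $q=0$ and $f=1$. Set $J=-\int_Du^\eps$. Choose a ball $D'\Subset D$ and a unit vector $e$ such that $e\cdot\nabla u\ge c_1>0$ near $\ol{D'}$. Choose another ball $D''\subset D$ at positive distance from $D'$. We prove that, for small $\eps$,
\begin{equation}\label{e.cov}
\E[J\sigma_x]\ge c\,\eps^{1/4}\qquad\text{whenever }\eps x\in D''.
\end{equation}
Summing over $x$ then gives $\E[\eps^{-1/8}J^\circ S_\eps(\sigma_0,\bone_{D''})]\ge c$. By \eqref{e.path}, $\eps^{-1/8}J^\circ-c_aS_\eps(\sigma_0,|\nabla u|^2)$ tends to zero in $L^2(\Omega)$. Since spins are positively correlated, this forces $c_a>0$.

\smallskip
{\it Step 1: flipping a cluster.} Let $\mathcal C_x$ be the union of the cells $\eps(y+\square)$ with $y$ in the FK cluster of $x$. We have $J=\min_v\int_D(a|\nabla v|^2-2v)$, with the minimum over $H_0^1(D)$. If $\sigma_x=+1$, we can use $u^\eps$ as a competitor after flipping the cluster of $x$. So the flip lowers $J$ by at least $(a_+-a_-)\int_{\mathcal C_x\cap D}|\nabla u^\eps|^2$. The flip preserves the Edwards--Sokal measure, and hence
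\begin{equation}\label{e.flip}
\E[J\sigma_x]\ge(a_+-a_-)\,\E\Big[\bone_{\sigma_x=+1}\int_{\mathcal C_x\cap D}|\nabla u^\eps|^2\Big].
\end{equation}

{\it Step 2: conditioning on a connection.} Let $\eps y\in D'$, and let $O$ be the event that $\sigma_x=+1$ and $y$ is in the cluster of $x$. By (I1), $\bP(O)\ge c\eps^{1/4}$. Write $\hat\E=\E[\,\cdot\,|O]$. We claim that
\begin{equation}\label{e.density}
\hat\E F\le Cn^{1/4}\,\E F\qquad\text{if $F\ge0$ is $\cF(y+\Lambda_n)$-measurable.}
\end{equation}
Let $R=\lfloor|x-y|_\infty/3\rfloor$, which is comparable to $1/\eps$. For $4n>R$ the claim follows from the bound on $\bP(O)$. Otherwise, $O$ requires open crossings from radius $2n$ to $R$ around $y$, and from radius $1$ to $R$ around $x$. By (I1) this has probability at most $Cn^{1/8}\eps^{1/4}$. Its conditional probability given the spins depends only on the spins at distance at least $2n$ from $y$. So \eqref{e.density} follows from Lemma \ref{l.mix}.

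Next we show that, for $\eps\le L\le1$ and $g\in\cP_L(\eps y)$,
\begin{equation}\label{e.hat}
\hat\E|\la g,T_1\cD u\ra|\le C(\eps/L)^{\kappa/4}.
\end{equation}
Split $T_1$ into $T_L$ and the increments $T_{2r\wedge1}-T_r$, where $r=2^jL<1$. Let $G$ be the contribution of the term at scale $r$, and put $s=r/\eps$. Lemma \ref{l.two} gives $\|G\|_p\le Cs^{-\kappa/2}$. By \eqref{e.local}, $G$ is uniformly within $Ce^{-cs}$ of an $\cF(y+\Lambda_n)$-measurable variable $G'$, with $n\le Cs^2$. By \eqref{e.density} applied to $|G'|^p$ with $p$ large,
\[
\hat\E|G'|\le Cs^{1/(2p)}\|G'\|_p\le Cs^{-\kappa/4}.
\]
Summing over $j$ gives \eqref{e.hat}.

\smallskip
{\it Step 3: the energy near $y$.} Let $m$ be a large fixed integer, $L=m\eps$ and $g=(\chi_{L,\eps y}\,e,0)$. By \eqref{e.rep}, $\la g,\cD u^\eps-\cD u\ra=-\la K_1g,T_1\cD u\ra$, and
\[
K_1g=\int_0^{L^2}\cD e^{-t\cL}(\cD^*g)\,dt+\int_L^1(r\partial_rK_r)g\,\frac{dr}r .
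\]
The function $\cD^*g$ is supported in $B_L(\eps y)$ and bounded by $CL^{-d-1}$. Since $\int_0^{L^2}t^{-1/2}(L/\sqrt t)^{1/2}dt=4L$, Lemma \ref{l.heat} shows that the first term is in $C\cP_L(\eps y)$. The same lemma gives $(r\partial_rK_r)g\in C\cP_r(\eps y)$. So \eqref{e.hat} yields
\[
\hat\E|\la g,\cD u^\eps\ra|\ge c_1-Cm^{-\kappa/4}\ge c_1/2,
\]
once $m$ is large enough. Let $Q_y$ be the union of the cells indexed by $y+\Lambda_m$, and let $\mathfrak e_y=\int_{Q_y}|\nabla u^\eps|^2$. By the Cauchy--Schwarz inequality, $\E[\bone_O\,\mathfrak e_y]\ge cL^2\eps^{1/4}$.

\smallskip
{\it Step 4: local modification.} On the event $O$, set all spins in $y+\Lambda_m$ to $+1$, and declare an edge that touches this box open exactly when its two spins agree. The cluster of $x$ can only grow, so afterwards $Q_y\subset\mathcal C_x$. Given everything else, the modified configuration has conditional probability at least $c(m)$.

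The modification changes $a$ only in $Q_y$. The energy estimate for the difference of the two solutions shows that $\mathfrak e_y$ changes by at most a bounded factor. Thus
\[
\E\big[\bone_{\sigma_x=+1}\bone_{Q_y\subset\mathcal C_x}\,\mathfrak e_y\big]\ge c(m)\,L^2\eps^{1/4}.
\]
Summing over $cL^{-2}$ disjoint boxes $Q_y$ and using \eqref{e.flip}, we obtain \eqref{e.cov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ising}]
By Lemma \ref{l.H}, Theorem \ref{t.size} applies with $\beta=1/8\le1/5$. It gives tightness in $\cH^\gamma$ and allows us to replace $\E u^\eps$ by $u$. The limit is identified by \eqref{e.path} and the convergence of the magnetization. The statement about $c_a$ is Lemma \ref{l.nondeg}, together with the symmetry $\sigma\mapsto-\sigma$.
\end{proof}

\section{Further Discussions}\label{s.disc}

{\bf Gaussian media.} Suppose that $\cF(U)$ is generated by the values on $U$ of a centered Gaussian field on $\Z^d$. Then it is enough to check (H) for $p=2$ and for variables $F_z$ that are linear in the field. Indeed, let $\partial$ be the Malliavin derivative and $\mathcal N$ the number operator. For centered $F$, Meyer's inequalities \cite[Section 1.5]{Nualart} say that $\|F\|_p$ is comparable to $\|\,|\partial\mathcal N^{-1/2}F|\,\|_p$. The vector $\partial\mathcal N^{-1/2}F_z$ takes values in the linear span of the field on the box of $F_z$. We can therefore apply the linear case pointwise, and then Minkowski's inequality. For such media, (H) is a condition on the covariance alone, and the coefficients may be any measurable functions of the field that satisfy (A).

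\medskip
{\bf Comparison with the case of periodic diffusion.} When only $q$ is random, the Green's operator is smoothing, and the first term of the Neumann series gives the limit \cite{Bal,Jing}. In our notation, this is the fact that the last entry of $F_n$ does not depend on $n$. For random diffusion the kernel $K_1$ has order zero, and the series cannot be truncated. The flow sums it one scale at a time, and the limit $n\to\infty$ in Theorem \ref{t.transfer} collects the contributions of all microscopic scales. The divergence in front of the noise costs one derivative. This is why our Gaussian limit is stated in a weaker topology than that of \cite{Jing}.

\medskip
{\bf Limitations.} Our constants depend on the law of the medium through Lemma \ref{l.qual}, which is not quantitative. The exponent $\kappa$ and the threshold $1/5$ in Theorem \ref{t.size} come from the proof and are not expected to be sharp. The general theorems do not assert that the limit is nonzero, since (H) is only an upper bound. Finally, we have treated only pure power scalings, and so not marginal cases with logarithmic corrections.

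\appendix
\section{Some technical results}

\begin{lemma}\label{l.heat}
For $y,z\in D$,
\[
[\cD p_t(\cdot,z)]_{\sqrt t}(y)\le Ct^{-\frac{d+1}2}e^{-c|y-z|^2/t}\quad(t\le1),\qquad[\cD p_t(\cdot,z)]_1(y)\le Ce^{-\lambda_1t}\quad(t\ge\tfrac18).
\]
The kernel of $\cD e^{-t\cL}\cD^*$ satisfies the same bounds, with an additional factor $t^{-1/2}$ in the first one for the entries that contain two derivatives.
\end{lemma}

\begin{proof}
By the maximum principle, $p_t$ lies between zero and the Gaussian kernel of $e^{-t\cL_0}$. By the spectral theorem, $p_t\le Ce^{-\lambda_1t}$ for $t\ge1/16$.

We use the local $C^{1,1/2}$ estimate up to a $C^{1,1}$ boundary \cite[Chapters IV and VII]{Lieberman}. Let $\rho$ be small, and suppose that $\partial_tv+\cL v=0$ in $(t-\rho^2,t]\times(D\cap B_\rho(y))$, with $v=0$ on $\partial D$. Then, at time $t$ and on $D\cap B_{\rho/2}(y)$,
\[
\rho\sup|\nabla v|+\rho^{3/2}[\nabla v]_{C^{1/2}}\le C\sup|v| .
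\]
Applying this with $\rho=c(\sqrt t\wedge1)$ gives the two bounds. The last statement follows by writing $e^{-t\cL}=e^{-t\cL/2}e^{-t\cL/2}$.
\end{proof}

\begin{lemma}\label{l.reflect}
Let $v_t(y,y')$ be the difference between the heat kernels of $\cL_0$ on $\R^d$ and on $D$ with Dirichlet conditions. If $y,y'\in D$ are at distance at least $\delta/2$ from $\partial D$, then $|\nabla_y\nabla_{y'}v_t(y,y')|\le C\delta^{-d-2}$ for all $t>0$.
\end{lemma}

\begin{proof}
As a function of $(t,y)$, $\nabla_{y'}v$ solves the heat equation in $D$ with zero initial data. On $\partial D$ it equals the gradient of the Gaussian kernel, which is at most $C\delta^{-d-1}$ there. The maximum principle extends this bound to $D$. Extend the function by zero to $t<0$, and apply the interior gradient estimate on a cylinder of radius $\delta/4$.
\end{proof}

\end{document}
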